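# Uniqueness and non-uniqueness of travelling fronts in reaction–diffusion equations with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguerrea, Trofimchuk and Valenzuela proved that sufficiently fast fronts of $u_t=\Delta u-u+g(u(t-h,x))$ are unique. They conjectured that the restriction on the speed is unnecessary for unimodal $g$. We prove a uniqueness criterion that restricts the slope of $g$ only on an explicit interval containing the positive equilibrium. We also prove uniqueness at every speed for the whole negative-Schwarzian class considered by those authors. Finally, we disprove the general conjecture: under their hypotheses, a smooth unimodal $g$ can have arbitrarily many fronts of the same speed.

## 1. Introduction and results

Let $h>0$, $c>0$ and $r=ch$. Profiles of plane waves of speed $c$ solve

$$\phi''(t)-c\phi'(t)-\phi(t)+g(\phi(t-r))=0,\qquad t\in\mathbb R. \tag{1}$$

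Our standing assumption is:

**(A)** $g:[0,\infty)\to[0,\infty)$ is continuous, $g(u)>u$ on $(0,\kappa)$, $g(u)<u$ on $(\kappa,\infty)$, and $g(u)=pu+O(u^{1+\alpha})$ as $u\to0$, where $p>1$ and $\alpha>0$.

A *semi-wavefront* is a bounded positive solution of (1) with $\phi(-\infty)=0$. It is a *wavefront* if also $\phi(+\infty)=\kappa$. *Uniqueness at speed $c$* means that there is at most one semi-wavefront up to translation. We call $g$ *unimodal with mode $\theta$* if it is nondecreasing on $[0,\theta]$ and nonincreasing on $[\theta,\infty)$. Put

$$L^*=L^*(c,h)=\max_{z\ge0}\,(1+cz-z^2)e^{zch}\ \ge\ e^{c^2h}.$$

Semi-wavefronts can exist only if $p\le L^*$ (Lemma 1).

### Known results

The paper [1] uses two hypotheses.

**(G)** $g$ is bounded and $C^1$, $g'(0)>1$, $g''$ is bounded near $0$, the only fixed points are $0$ and $\kappa$, and $g>0$ on $(0,\max_{[0,\kappa]}g]$.

**(H)** For $x'(t)=-x(t)+g(x(t-h))$, the equilibrium $0$ is hyperbolic, and $\kappa$ is exponentially stable and globally attractive.

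Its main theorem gives a unique wavefront for each sufficiently large $c$ under (G) and (H). Its corollary applies this to unimodal $g$ with negative Schwarzian $Sg=g'''/g'-\frac32(g''/g')^2$, when $\Gamma=g'(\kappa)$ either lies in $[0,1]$ or satisfies

$$\Gamma<0,\qquad e^{-h}>-\Gamma\ln\frac{\Gamma^2-\Gamma}{\Gamma^2+1}. \tag{2}$$

Concerning arbitrary speeds, the authors write: "we believe that the uniqueness of positive wavefront can be proved for delayed equations with the unimodal birth function satisfying" (H) and (G).

The best later results I know give uniqueness in the following cases, under mild smoothness assumptions.

* Aguerrea, Gomez and Trofimchuk [2]: $g$ has global Lipschitz constant $p$, or one smaller than $L^*(c,h)$.
* Trofimchuk, Pinto and Trofimchuk [3]: $g$ is monotone.
* The same authors [4] (see also [6]): $\Gamma<0$, $g(u)-\Gamma u$ is nondecreasing on $[0,\kappa]$, and $z^2-cz-1+\Gamma e^{-zr}$ has a simple negative zero. All fronts are then monotone.
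* Solar and Trofimchuk [5]: $g(v)-g(u)\le p(v-u)$ for all $0\le u<v$.

These results leave open the uniqueness of slow non-monotone waves when $g'$ exceeds $g'(0)$ somewhere, as happens under a weak Allee effect. Non-uniqueness is known for some nonlocal equations (see the references in [5]), but I know of no earlier example for (1).

### New results

**Theorem 1.** Assume (A), and let $g$ be nondecreasing on $[0,\theta]$ for some $\theta\in(0,\kappa)$. Put

$$g_h=e^{-h}\kappa+(1-e^{-h})g,\qquad M=\max_{[0,\kappa]}g_h,\qquad m=\min\Big\{\theta,\ \min_{[\kappa,M]}g_h\Big\}.$$

Suppose that $g(v)-g(u)\le L(v-u)$ for $m\le u<v\le M$. Then uniqueness holds at every speed with $L^*(c,h)\ge L$. If $L\le p$, it holds at every speed.

Under (G) alone, this gives uniqueness whenever $c^2h\ge\ln\max_{[0,M]}g'$. Theorem 1 contains the uniqueness assertion of [1] and the results of [2, 5] quoted above. It also covers monotone $g$ that are $C^1$ near $\kappa$: take $\theta$ close to $\kappa$. The main new point is that no upper bound on the slope of $g$ is imposed on $[0,m]$.

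**Theorem 2.** Assume (A), and let $g$ be unimodal with mode $\theta<\kappa$.

(a) A monotone wavefront is, up to translation, the only semi-wavefront of its speed.

(b) Uniqueness holds at every speed if $g_h(g_h(\theta))\ge\theta$. In particular, it holds if $g(g(\theta))\ge\theta$, or if $h\le\ln(\kappa/\theta)$.

(c) Uniqueness holds at every speed if (2) holds and, on $(\theta,\infty)$, $g$ is $C^3$ with $g'<0$ and $Sg\le0$.

Part (c) and the monotone case remove the restriction on the speed from the uniqueness assertion in the corollary of [1]. The restriction cannot be removed from the main theorem of [1].

**Theorem 3.** Let $h\ge6$, $c\ge10$ and $N\in\mathbb N$. There is a $g\in C^\infty[0,\infty)$ that satisfies (G) and (H), has exactly one critical point (a maximum), and for which (1) has at least $N$ wavefronts, no two of them translates.

**Example.** Let $g(u)=4u(1+2u)e^{-u}$, which has mode $\theta\approx1.78$ and $\kappa\approx3.45$. Since $\max g<5.5$ and $g(5.5)>1$, we have $m>1$. On $[1,\infty)$ we have $g'\le8/e<4=p$. Theorem 1 therefore gives uniqueness for all $h$ and $c$. None of the results listed above gives this, because $g$ is not monotone on $[0,\kappa]$, $g''(0)>0$ and $g''(\kappa)>0$.

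I do not claim that the constant $L^*$ is optimal, and the multimodal case of [4] is not contained in these theorems.

**Methods and credit.** We apply the Berestycki–Nirenberg sliding method, used for monotone waves in [3, 4], to the leading edge only. We then continue with a weighted maximum principle in the spirit of [5]. The two arguments fit together when the waves are aligned at the level $\theta$ instead of at $-\infty$. Lemmas 1, 2 and 5 are variants of known facts [5, 9, 10], proved here in the form we need. Theorem 2(c) uses a stability theorem from [7].

## 2. The leading edge

In Sections 2–4 we assume (A) and that $g$ is nondecreasing on $[0,\theta]$, with $0<\theta<\kappa$.

Define $\mu,\nu>0$ by $\mu-\nu=c$ and $\mu\nu=1$. Then $\nu r=(1-\nu^2)h<h$. For a solution $\phi$ of (1), put

$$G(t)=g(\phi(t-r)),\qquad Z=\phi+\mu\phi',\qquad W=\phi-\nu\phi'.$$

Then

$$\phi'=\nu(Z-\phi),\qquad Z'=\mu(Z-G),\qquad W'=\nu(G-W). \tag{3}$$

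For a semi-wavefront, boundedness gives

$$Z(t)=\mu\int_t^\infty e^{\mu(t-s)}G(s)\,ds,\qquad W(t)=\nu\int_{-\infty}^te^{-\nu(t-s)}G(s)\,ds. \tag{4}$$

In particular,

$$-\nu\phi\le\phi'\le\mu\phi. \tag{5}$$

Let $\chi(z)=z^2-cz-1+pe^{-zr}$.

**Lemma 1.** For each semi-wavefront there are $C>0$, an integer $k\ge0$ and a zero $\lambda>0$ of $\chi$ such that $\phi(t)\sim C|t|^ke^{\lambda t}$ and $\phi'(t)/\phi(t)\to\lambda$ as $t\to-\infty$. In particular, $p\le L^*$.

*Proof.* Fix $p_1\in(1,p)$. For very negative $t$ we have $G(t)\ge p_1\phi(t-r)$, so integration of (1) gives

$$(p_1-1)\int_{s-r}^{t-r}\phi\le\big[c\phi-\phi'\big]_s^t+\int_{t-r}^t\phi .$$

Let $s\to-\infty$ and use (5). The function $\Phi(t)=\int_{-\infty}^t\phi$ is finite and satisfies $\Phi\le C_1\Phi'$ near $-\infty$. Hence $\phi\le\mu\Phi=O(e^{t/C_1})$. Also $\phi(t)\ge\phi(0)e^{\mu t}$ for $t\le0$. Thus

$$\lambda:=\sup\{a:\phi(t)=O(e^{at})\text{ as }t\to-\infty\}\in(0,\mu].$$

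By (A), $\phi''-c\phi'-\phi+p\phi(t-r)=O(e^{(\lambda+2\varepsilon)t})$ for some $\varepsilon>0$.

We use the following standard result [8, Proposition 7.1]. Suppose that a solution of a linear autonomous differential-difference system is $O(e^{at})$ at $-\infty$, and that the forcing is $O(e^{bt})$ with $b>a$. Then, for each $\varepsilon>0$, the solution is a finite sum of eigensolutions plus $O(e^{(b-\varepsilon)t})$.

Applied to $(\phi,\phi')$, this writes $\phi$ as a finite linear combination of terms $t^je^{zt}$ with $\chi(z)=0$, plus $O(e^{(\lambda+\varepsilon)t})$. By the definition of $\lambda$, the least real part that occurs is $\lambda$. Therefore

$$\phi(t)=|t|^ke^{\lambda t}(P(t)+o(1)),$$

where $P\not\equiv0$ is a real finite trigonometric sum. Since $\phi>0$ and $P$ is almost periodic, $P\ge0$. So $P$ has a positive constant term, and $\chi(\lambda)=0$.

If $z=\lambda+i\omega$ with $\omega\ne0$, then $|z-\mu||z+\nu|>|\lambda-\mu||\lambda+\nu|=|pe^{-zr}|$, so $\chi(z)\ne0$. Hence $P$ is constant. Finally, (4) gives $W/\phi\to\nu pe^{-\lambda r}/(\lambda+\nu)=1-\nu\lambda$, which means $\phi'/\phi\to\lambda$. ∎

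We shall use the following observation on turning points of a semi-wavefront.

**(T)** If $\phi(T)<\kappa$ and $\phi'(T)\le0$, there is $b\ge T$ such that $\phi$ is nonincreasing on $[T,b]$, $\phi'(b)=0$ and $G(b)\le\phi(b)$. If $\phi(T)>\kappa$ and $\phi'(T)\ge0$, there is $a\ge T$ such that $\phi$ is nondecreasing on $[T,a]$, $\phi'(a)=0$ and $G(a)\ge\phi(a)$.

For the first statement, let $b=\sup\{t:\phi'\le0\text{ on }[T,t]\}$. If $b=\infty$, then (1) gives $\phi''<0$ for $t>T+r$, contradicting positivity. So $b<\infty$, $\phi'(b)=0$ and $\phi''(b)\ge0$. The second statement follows in the same way from boundedness.

By Lemma 1, $\phi'>0$ near $-\infty$. Let $t_1=t_1(\phi)\le\infty$ be the first zero of $\phi'$. If $t_1=\infty$, then (4) shows that $\phi(+\infty)$ is a fixed point of $g$, hence equals $\kappa$.

**Lemma 2.** If $t_1<\infty$, then $G(t_1)\ge\phi(t_1)>\theta$. If moreover $g$ is unimodal with mode $\theta$, then $\phi(t_1)\ge\kappa$.

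*Proof.* The first inequality follows from $\phi''(t_1)\le0$. Suppose that either $\phi(t_1)\le\theta$, or $g$ is unimodal and $\phi(t_1)<\kappa$.

Then $G(t_1)>\phi(t_1)$. Indeed, if $\phi(t_1-r)\le\theta$, then $G$ is nondecreasing and nonconstant on $(-\infty,t_1]$, so $\phi(t_1)=W(t_1)<G(t_1)$. Otherwise we are in the unimodal case, and $G(t_1)\ge\kappa>\phi(t_1)$.

On $J=[\phi(t_1-r),\phi(t_1)]$, the function $g$ attains its minimum at an endpoint. Hence $g>\phi(t_1)$ on $J$. Take $b$ from (T) with $T=t_1$. The value $\phi(b-r)$ lies in $J$ or in $[\phi(b),\phi(t_1)]$. In both cases $G(b)>\phi(b)$, a contradiction. ∎

From now on we *normalize* semi-wavefronts by translation so that

$$\phi(0)=\theta,\qquad \phi'>0\ \text{ on }(-\infty,0].$$

**Lemma 3.** Two distinct normalized semi-wavefronts can be labelled $\phi,\psi$ so that $\phi\le\psi$ on $(-\infty,0]$ and $\phi'(0)>\psi'(0)$.

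*Proof.* We first prove a contact principle. Let $\phi_1,\phi_2$ be semi-wavefronts with $\phi_1\le\phi_2\le\theta$ on $(-\infty,s]$ and $\phi_1(s)=\phi_2(s)$. We claim that $\phi_1'(s)>\phi_2'(s)$ unless $\phi_1\equiv\phi_2$.

Since $G_1\le G_2$ on $(-\infty,s]$, formula (4) gives $W_1(s)\le W_2(s)$, that is, $\phi_1'(s)\ge\phi_2'(s)$. Equality forces $G_1=G_2$, and hence $W_1=W_2$, on $(-\infty,s]$. Then $y=\phi_1-\phi_2$ solves $y=\nu y'$ there with $y(s)=0$. So $y=0$ on $(-\infty,s]$, and then on $\mathbb R$ by the method of steps.

Now use the inverses of the two leading edges to define $D(u)=\phi^{-1}(u)-\psi^{-1}(u)$ on $(0,\theta]$. Note that $D(\theta)=0$. By Lemma 1,

$$\phi^{-1}(u)=\lambda^{-1}(\ln u-k\ln|\ln u|)+\text{const}+o(1)\qquad(u\to0),$$

and similarly for $\psi$, with its own $\lambda$ and $k$. Hence $D(0+)$ exists in $[-\infty,\infty]$. Choose the labels so that $D(0+)\ge0$.

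If $D$ takes a negative value, it attains a minimum $d<0$ at an interior point. Then $\phi(\cdot+d)\le\psi$ on $(-\infty,0]$, with tangential contact at some $s<0$. The contact principle gives $\phi(\cdot+d)\equiv\psi$. So $\phi(d)=\theta$, which is false.

Thus $D\ge0$, that is, $\phi\le\psi$ on $(-\infty,0]$. The contact principle at $s=0$ finishes the proof. ∎

## 3. Proofs of Theorem 1 and Theorem 2(a), (b)

**Lemma 4.** Let $\phi,\psi$ be as in Lemma 3, and let $0<T\le\infty$. Suppose that

$$g(\phi(t))-g(\psi(t))\le L^*(\phi(t)-\psi(t))$$

at each $t\in(0,T)$ where $\phi(t)>\psi(t)$. Then $T<\infty$ and $\phi(T)>\psi(T)$.

*Proof.* Let $\gamma>0$ attain the maximum defining $L^*$, and put $w=e^{-\gamma t}(\phi-\psi)$. Then $w\le0$ on $(-\infty,0]$ and $w(0)=0<w'(0)$. Let $[0,S)$ be the maximal subinterval of $[0,T)$ on which $w'>0$.

For $t\le0$ we have $g(\phi(t))\le g(\psi(t))$, since $\phi\le\psi\le\theta$. Together with the hypothesis, this gives on $[0,S)$

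$$w''+(2\gamma-c)w'\ge L^*e^{-\gamma r}\big(w(t)-\max\{0,w(t-r)\}\big)\ge0 .$$

Hence $e^{(2\gamma-c)t}w'(t)\ge w'(0)$ there, and so $S=T$. Thus $w$ is positive and increasing on $(0,T)$. Since $\phi-\psi=e^{\gamma t}w$ is bounded, $T<\infty$. ∎

**Lemma 5.** A normalized semi-wavefront satisfies $m\le\phi\le M$ on $[0,\infty)$.

*Proof.* We use two definitions.

* A point $a$ is a *record maximum* if $\phi(a)=\max_{(-\infty,a]}\phi>\kappa$, $\phi'(a)=0$ and $G(a)\ge\phi(a)$.
* A point $b>0$ is a *record minimum* if $\phi(b)=\min_{[0,b]}\phi<\theta$, $\phi'(b)=0$ and $G(b)\le\phi(b)$.

By (T), each value of $\phi$ above $\kappa$ is at most its value at some record maximum. Likewise, each value below $\theta$ taken on $[0,\infty)$ is at least its value at some record minimum. So it suffices to estimate $\phi$ at such points.

Solving $Z'=\mu(Z-G)$ backwards from $a$ or $b$, where $Z=\phi$, we obtain

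$$Z(t)\le\max_{[t,a]}G\quad(t\le a),\qquad Z(t)\ge\min_{[t,b]}G\quad(t\le b). \tag{6}$$

At a record maximum, $\phi(a-r)<\kappa$, because $g<\phi(a)$ on $[\kappa,\phi(a)]$. Hence $\zeta:=\max_{[0,\kappa]}g\ge\phi(a)$, and $G\le\zeta$ on $(-\infty,a]$. By (3) and (6), $\phi'\le\nu(\zeta-\phi)$ there. Integration over $[a-r,a]$ gives $\zeta-\phi(a)\ge e^{-h}(\zeta-\kappa)$. This is $\phi(a)\le M$.

At a record minimum, $0<t_1<b$. We claim that

$$s\in[t_1,b],\quad\phi(s-r)\le\kappa\quad\Longrightarrow\quad G(s)>\phi(b). \tag{7}$$

If $s-r\ge0$, this follows from $\phi(b)\le\phi(s-r)\le\kappa$ and (A). If $s-r<0$, monotonicity and Lemma 2 give $G(s)\ge G(t_1)>\theta$.

In particular $\phi(b-r)>\kappa$. So $\phi(s_0)=\kappa$ for some $s_0\in(b-r,b)$, and necessarily $s_0>t_1$. Put $\eta=\min_{[\kappa,M]}g$. Then $\eta\le G(b)\le\phi(b)$, so (7) gives $G\ge\eta$ on $[t_1,b]$. By (3) and (6), $\phi'\ge\nu(\eta-\phi)$ on $[s_0,b]$. Hence $\phi(b)\ge\eta+e^{-h}(\kappa-\eta)\ge m$. ∎

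**Proof of Theorem 1.** If there were two distinct normalized semi-wavefronts, Lemma 5 would give the hypothesis of Lemma 4 with $T=\infty$. This is impossible. The last assertion follows from $p\le L^*$. ∎

**Proof of Theorem 2(a).** Let $\phi,\psi$ be as in Lemma 3. For unimodal $g$, the hypothesis of Lemma 4 holds whenever $\psi\ge\theta$ on $[0,T)$. Consequently,

$$\psi(t)<\theta\quad\text{for some }t>0. \tag{8}$$

So $\psi$ is not monotone. Taking $T=t_1(\psi)$, Lemmas 4 and 2 give $\phi(T)>\psi(T)\ge\kappa$. So $\phi$ is not a monotone wavefront either. ∎

**Proof of Theorem 2(b).** Here $M=g_h(\theta)$ and $m=\min\{\theta,g_h(M)\}=\theta$, so Theorem 1 applies with $L=0$. The two special cases follow from $g_h(M)\ge g(M)\ge g(g(\theta))$ and from $g_h(M)\ge e^{-h}\kappa$. ∎

## 4. Proof of Theorem 2(c)

By (8), it suffices to show that no normalized semi-wavefront has a record minimum. We shall turn such a minimum into a nonzero periodic solution of a first-order equation that has none.

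For $\varphi\in C[-h,0]$ let $\mathcal M(\varphi)=\max\{0,\max\varphi\}$, and write $X_t(s)=X(t+s)$. We use the following case of a theorem of Liz, Tkachenko and Trofimchuk.

**Theorem** [7, Theorem 1.1]. Assume (2), and let $q\ge0$. Let $F:\mathbb R\times C[-h,0]\to\mathbb R$ be a bounded Carathéodory functional such that

$$\frac{\Gamma\mathcal M(\varphi)}{1+q\mathcal M(\varphi)}\le F(t,\varphi)\le\frac{-\Gamma\mathcal M(-\varphi)}{1-q\mathcal M(-\varphi)},$$

the second inequality being required only when its denominator is positive. Then every solution of $X'=-X+F(t,X_t)$ tends to $0$.

**Step 1: a differential inequality.** Put $x_0=\theta-\kappa<0$ and $f(x)=g(\kappa+\max\{x,x_0\})-\kappa$. The function $f$ is continuous, bounded and nonincreasing, and $f(0)=0$.

Since $Sg\le0$, the function $|g'|^{-1/2}$ is convex on $(\theta,\infty)$. Put $q=-g''(\kappa)/(2\Gamma)$. Comparison with the tangent at $\kappa$ gives $|g'(\kappa+x)|\le|\Gamma|(1+qx)^{-2}$ when $x>x_0$ and $1+qx>0$. Integrating,

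$$|f(x)|\le\frac{|\Gamma x|}{1+qx}\qquad\text{whenever }1+qx>0 .$$

It follows that a Lipschitz function $X$ tends to $0$ at $+\infty$ if it satisfies almost everywhere

$$f(\mathcal M(X_t))\le X'(t)+X(t)\le f(-\mathcal M(-X_t)). \tag{9}$$

Indeed, let $F(t,\varphi)$ be the point of the interval $[f(\mathcal M(\varphi)),f(-\mathcal M(-\varphi))]$ nearest to $X'(t)+X(t)$. If $q\ge0$, the quoted theorem applies to this $F$. If $q<0$, first replace $X$ and $f(x)$ by $-X$ and $-f(-x)$.

**Step 2: monotone envelopes.** Suppose that $\phi$ has a record minimum $b$. Since $\phi(b-r)>\kappa$, the maximum of $\phi$ on $(-\infty,b]$ is attained at a record maximum $a\in[t_1,b)$. Put $x=\phi-\kappa$ and

$$U(t)=\max\Big\{x_0,\min_{[t,a]}x\Big\}\quad(t\le a),\qquad V(t)=\max\Big\{x_0,\max_{[t,b]}x\Big\}\quad(t\le b).$$

Both functions are Lipschitz. The function $U$ is nondecreasing, equals $x_0$ for $t\le0$, and ends at $x(a)$. The function $V$ is nonincreasing, equals $x(a)$ for $t\le a$, and ends at $x_0$. Each is locally constant wherever it differs from $x$. So almost everywhere either its derivative vanishes, or its value and derivative agree with those of $x$.

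For $t\le s\le a$, unimodality gives $G(s)-\kappa\le f(x(s-r))\le f(U(t-r))$. By (6), $\mu x'(t)+x(t)\le f(U(t-r))$. Taking $s=a$ also gives $U(t)\le x(a)\le f(U(t-r))$. Since $x(a)>0$, we conclude that

$$\max\{0,\mu U'+U\}\le f(U(t-r))\quad\text{a.e. on }[0,a]. \tag{10}$$

For $a\le t\le s\le b$ we claim that $G(s)-\kappa\ge f(V(t-r))$. This is clear if $x(s-r)>0$. That case includes $s=b$, so

$$f(V(t-r))\le x(b)<\min\{0,V(t)\}.$$

The case $x(s-r)\le0$ now follows from (7). Using (6) as before, we get

$$\min\{0,\mu V'+V\}\ge f(V(t-r))\quad\text{a.e. on }[a,b]. \tag{11}$$

**Step 3: a change of time.** Let $Y=U$ on $[0,a]$ and $Y=V$ on $[a,b]$. Put $\rho=-Y'/Y$ at the points of $[0,a]$ where $\mu Y'+Y<0$, and at the points of $[a,b]$ where $\mu Y'+Y>0$. Put $\rho=\nu$ elsewhere. Then $0\le\rho\le\nu$ and $|Y'|\le C\rho$ almost everywhere, for some constant $C$.

Let $\sigma(t)=\int_0^t\rho$. The formula $X(\sigma(t))=Y(t)$ defines a Lipschitz function on $[0,\sigma(b)]$, equal to $x_0$ at both ends. Extend it periodically.

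The map $\sigma$ sends null sets, and the set $\{\rho=0\}$, to null sets. So at almost every point $\sigma(t)$ we have $X'=Y'(t)/\rho(t)$. Thus $X'+X$ equals the left side of (10) for $t<a$, and the left side of (11) for $t>a$.

Since $\nu r<h$, the number $U(t-r)=Y(\max\{t-r,0\})$ in (10) is a value of $X$ on $[\sigma(t)-h,\sigma(t)]$. The same holds for $V(t-r)=Y(\max\{t-r,a\})$ in (11). As $f$ is nonincreasing and $f(0)=0$, inequalities (10) and (11) imply (9).

So $X$ tends to $0$. But $X$ is periodic and $X(0)=x_0\ne0$, a contradiction. ∎

## 5. Proof of Theorem 3

Fix $h\ge6$ and $c\ge10$. Then $\mu>10$, $\nu r>5.9$ and $\mu r>600$.

We build a wave that overshoots $\kappa$ and then falls below the mode. Small changes of $g$ just below the level of this minimum will make a shooting problem change its outcome many times.

The shooting uses the following consequence of (3). Suppose that the nonlinearity takes values in $[G_-,G_+]$.

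* If $Z>G_+$ at some time, the solution tends to $+\infty$. We call it *of type $+$*.
* If $Z<G_-$ at some time, the solution tends to $-\infty$. We call it *of type $-$*.
* Otherwise $G_-\le Z\le G_+$ at all times, and the solution stays bounded.

For continuous nonlinearities, the method of steps gives unique forward solutions. They depend continuously, in $C^1$ on compact intervals, on the initial data and on the nonlinearity in the uniform norm. So each of the types $\pm$ persists under small perturbations.

### Step 1: a convergence lemma

**Lemma 6.** Let $f:[-1,1]\to[-1,1]$ be continuous, with $x(f(x)-x)<0$ for $x\neq0$ and $|f(x)|\le|x|/100$ for $|x|\le3/4$. Let $d>0$, and let $P$ be a probability measure on $[0,\infty)$ with $P((0.1,\infty))\le e^{-10}$. Then the only solution $x:\mathbb R\to[-1,1]$ of

$$x'(t)+x(t)=\int f(x(t-d+s))\,dP(s) \tag{12}$$

is $x\equiv0$.

*Proof.* Every value of $x$ is an average of values of $f\circ x$. Hence the closure $J$ of its range satisfies $J\subset f(J)$. This excludes $J\subset[1/4,1]$ and $J\subset[-1,-1/4]$. The same applies to limits of translates of $x$. So there are $s_n\to-\infty$ with $|x(s_n)|\le1/4$.

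Since $|x'+x|\le1$,

$$|x(s+t)|\le1-(1-|x(s)|)e^{-t}\qquad(t\ge0). \tag{13}$$

Thus $|x|\le3/4$ on $[s_n,s_n+1]$.

Suppose that $|x|\le3/4$ on $[s,s+\ell]$, with $\ell\ge1$. On $[s+d,s+d+\ell-0.1]$ the right side of (12) has modulus less than $0.01$. So $|x(t)|\le0.01+e^{-(t-s-d)}$ there. This bound is below $3/4$ for $t\ge s+d+0.4$, and below $1/2$ at the right endpoint. By (13), $|x|\le3/4$ for a further time $0.6$. Hence $|x|\le3/4$ on the interval of length $\ell+0.1$ starting at $s+d+0.4$.

Iterating, we obtain intervals that cover $[s_n+T,\infty)$, with $T$ independent of $n$. So $|x|\le3/4$ on $\mathbb R$. Then $\sup|x|\le\sup|x|/100$, and $x\equiv0$. ∎

By (4), if $\phi$ is a semi-wavefront, then $x(t)=\phi(\mu t)-\kappa$ solves (12) with

$$f=g(\kappa+\cdot)-\kappa,\qquad d=\nu r,\qquad dP=\mu^2e^{-\mu^2s}ds.$$

The equation in (H) corresponds to $d=h$ and $P=\delta_0$.

### Step 2: the rear part of the wave

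Let $f_0$ be the continuous odd function that equals $0$ on $[0,3/4]$, equals $-1$ on $[4/5,\infty)$, and is affine on $[3/4,4/5]$. For bounded continuous $f$, let $X_{v,f}$ solve

$$X''-cX'-X+f(X(t-r))=0\quad(t>0),\qquad X|_{[-r,0]}=-\tfrac45,\quad X'(0+)=v.$$

For $f=f_0$, large positive $v$ give type $+$ and large negative $v$ give type $-$. By connectedness, some $v_*$ gives a bounded solution $X_*$. Then $Z_*=X_*+\mu X_*'$ satisfies $|Z_*|\le1$ and the first formula in (4), and $|X_*|\le1$. Lemma 6, applied to limits of translates of $X_*(\mu\,\cdot)$, gives $X_*(+\infty)=0$.

If $f_0(X_*(t-r))=\pm1$ on $[s_1,s_2]$, then on that interval (4) and (3) give

$$|Z_*(t)\mp1|\le2e^{\mu(t-s_2)},\qquad|X_*(t)\mp1|\le2e^{-\nu(t-s_1)}+2\nu^2.$$

Applied on $[0,r]$, this gives $1.7\le\mu v_*\le1.8$, and $X_*\ge4/5$ on $[2.5\mu,r]$. Applied next on $[r+2.5\mu,2r]$, it gives

$$X_*(2r)\le-1+2e^{-3.4}+0.02<-0.9.$$

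Thus $X_*$ attains its minimum $x_*\in[-1,-0.9)$. Let $t_*>0$ be the first point where it does so.

### Step 3: attaching a leading edge

Let $E_v$ solve $E''-cE'-E+1=0$ on $\mathbb R$, with $E_v(0)=-4/5$ and $E_v'(0)=v$. Write $E=E_{v_*}$. Then $E''(0)=cv_*-1.8<0$. Fix $t_0<0$ so close to $0$ that $E'>0>E''$ on $[t_0,0]$ and

$$0.09<E(t_0)-x_*<0.2,\qquad1.6<\mu E'(t_0)<1.9. \tag{14}$$

Choose $\lambda_1$ with $1/20\le\lambda_1r\le1/15$, and put $p=(1+c\lambda_1-\lambda_1^2)e^{\lambda_1r}\in(1,2)$. By avoiding countably many values of $p$, we ensure that $z+1=pe^{-zh}$ has no root on the imaginary axis. We have $\chi(\lambda_1)=0$. Since $\chi(c)<0<\chi(\mu)$, there is another zero $\lambda_2\in(c,\mu)$.

By (14),

$$\frac{1-e^{-\lambda_2r}}{\lambda_2}<\frac1{10}<\frac{E(t_0)-x_*}{E'(t_0)}<\frac r2<\frac{1-e^{-\lambda_1r}}{\lambda_1}.$$

So there are $A,B>0$ with

$$\lambda_1A+\lambda_2B=E'(t_0),\qquad A(1-e^{-\lambda_1r})+B(1-e^{-\lambda_2r})=E(t_0)-x_*.$$

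The first equation gives $B<0.02$. The second then gives $A>1$ and $A+B<5$. Define

$$Q(t)=Ae^{\lambda_1(t-t_0)}+Be^{\lambda_2(t-t_0)},\qquad\kappa=Q(t_0)-E(t_0),\qquad\theta=\kappa-\tfrac45,\qquad\beta=\kappa+x_*.$$

Then $1<\kappa<6$ and $0<\beta=Q(t_0-r)<\theta$. The functions $Q$ and $\kappa+E$ have the same value and derivative at $t_0$. Since $Q''(t_0)>0>E''(t_0)$, their differential equations give $p\beta<\kappa+1$.

We next vary $v$. The combination of $e^{\lambda_1t}$ and $e^{\lambda_2t}$ that has value $\xi$ and derivative $\eta$ at a given time has, $r$ units earlier, the value

$$\Lambda(\xi,\eta)=\frac{(\lambda_2\xi-\eta)e^{-\lambda_1r}+(\eta-\lambda_1\xi)e^{-\lambda_2r}}{\lambda_2-\lambda_1}.$$

Here $\Lambda_\xi>0>\Lambda_\eta$. So $\Lambda(\kappa+E_v(t),E_v'(t))$ has positive $t$-derivative at $(v_*,t_0)$, where it equals $\beta$.

The implicit function theorem now gives an interval $I=[v_*-2\delta_0,v_*+2\delta_0]$, times $t_0(v)<0$, and $C^1$ functions $R_v$ depending continuously on $v\in I$, with these properties:

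* For $t\le t_0(v)$, $R_v$ is a combination of $e^{\lambda_1t}$ and $e^{\lambda_2t}$ with positive coefficients. For $t\ge t_0(v)$, $R_v=\kappa+E_v$.
* $R_v(t_0(v)-r)=\beta$, $R_v(0)=\theta$ and $R_v'(0)=v$.
* $R_v'>0$ on $(-\infty,\tau]$, for a fixed $\tau\in(0,r)$.

On $(-\infty,\tau]\setminus\{t_0(v)\}$, the function $R_v$ solves (1) with the discontinuous nonlinearity

$$g_*(u)=pu\quad(0\le u<\beta),\qquad g_*(u)=\kappa+f_0(u-\kappa)\quad(u\ge\beta).$$

Let $\mathcal G$ be the set of continuous $g:\mathbb R\to[0,\kappa+1]$ with $g(u)=p\max\{u,0\}$ for $u\le\beta/2$. Fix $T_0$ such that $R_v<\beta/2$ on $(-\infty,T_0]$ for all $v\in I$. For $g\in\mathcal G$, let $\phi_{v,g}$ be the solution of (1) that equals $R_v$ on $(-\infty,T_0]$.

Different $v$ give solutions that are not translates. Indeed, the behaviour near $-\infty$ determines $R_v$, and $v$ is the slope of $R_v$ when it first reaches $\theta$.

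Let $\mathcal G_\varepsilon$ consist of those $g\in\mathcal G$ that are nondecreasing on $[0,\beta]$ and equal $g_*$ on $[0,\beta-\varepsilon]\cup[\beta,\infty)$. This set is convex, and it is nonempty because $p\beta<\kappa+1$.

As $\varepsilon\to0$, we have $\phi_{v,g}\to R_v$ in $C^1[T_0,\tau]$, uniformly in $v\in I$ and $g\in\mathcal G_\varepsilon$. To see this, take $v_n\to v$ and $g_n\in\mathcal G_{\varepsilon_n}$ with $\varepsilon_n\to0$. Suppose that convergence holds up to a time $s\le\tau-r$. Then $g_n(\phi_{v_n,g_n}(t))\to g_*(R_v(t))$ boundedly for all $t\le s$, except possibly at the one point where $R_v=\beta$. Variation of constants gives convergence up to time $s+r$.

We can therefore fix $\varepsilon\in(0,\beta/2)$ so small that $p(\beta-\varepsilon)>\beta$ and the following holds for all $g\in\mathcal G_\varepsilon$ and $v\in I$. The function $\phi_{v,g}$ has positive derivative on $(-\infty,\tau]$. It crosses $\theta$ at a time $s<\tau$ with $\phi_{v,g}(s-r)>\beta$. Its slope $w_g(v)$ at that time is continuous in $v$, and $|w_g(v)-v|<\delta_0$.

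Since $g=\kappa+1$ on $[\beta,\theta]$, it follows that

$$\phi_{v,g}(s+t)=\kappa+X_{w_g(v),f}(t)\quad(t\ge0),\qquad f=g(\kappa+\cdot)-\kappa. \tag{15}$$

### Step 4: alternating the types

For $g\in\mathcal G_\varepsilon$ and $f$ as in (15), write $X_\delta=X_{v_*-\delta,f}$. We have $-\kappa\le f\le f_0$ everywhere and $f=f_0$ on $[x_*,\infty)$. Hence $X_0=X_*$.

**Lemma 7.** Let $g\in\mathcal G_\varepsilon$.

(i) If $g=\kappa+1$ on a left neighbourhood of $\beta$, then $X_\delta$ has type $-$ for all small $\delta>0$.

(ii) If $g(\beta-s)\le\kappa+1-Ks^{1/4}$ for some $K>0$ and all small $s>0$, then $X_\delta$ has type $+$ for all small $\delta>0$.

*Proof.* Put $y=X_\delta-X_*$ and $z=y+\mu y'$. Then $y=0$ on $[-r,0]$, $z(0+)=-\mu\delta$, and

$$y'=\nu(z-y),\qquad z'=\mu(z+\Delta_0+\Delta_1), \tag{16}$$

where

$$\Delta_0(t)=f_0(X_*(t-r))-f_0(X_\delta(t-r)),\qquad\Delta_1(t)=(f_0-f)(X_\delta(t-r))\ge0.$$

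The term $\Delta_0(t)$ equals $y(t-r)$ times a number in $[0,20]$. So on any initial interval where $\Delta_1=0$, the method of steps shows that

$$y\le0,\qquad e^{-\mu t}z(t)\text{ is nonincreasing},\qquad z(t)\le y(t)\le-\mu\delta(1-e^{-\nu t}). \tag{17}$$

The last two inequalities follow from $y(t)=\nu\int_0^te^{-\nu(t-s)}z(s)\,ds$, since $z$ is negative and decreasing.

(i) Choose $\eta>0$ with $f=f_0$ on $[x_*-\eta,\infty)$. Choose $T$ with $|X_*|\le0.1$ on $[T,\infty)$. For small $\delta$, the first time $S$ at which $X_\delta=x_*-\eta$ exceeds $T$. Statement (17) holds up to time $S+r$.

In particular $S<\infty$, since otherwise $z$ and $y$ would tend to $-\infty$. Now $z(S)\le y(S)\le-0.8$, so $z(S+r)\le-0.8e^{\mu r}<-7$. Thus $X_\delta+\mu X_\delta'<-6<-\kappa$ at time $S+r$, and the type is $-$.

(ii) Below, $c_j$ and $C_j$ are positive constants independent of the small number $\delta$. By continuous dependence, $X_\delta>x_*$ up to time $t_*-r/2$. So (17) holds on $[0,t_*+r/2]$.

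Near $t_*$ we have $X_*(t)\le x_*+C_1(t-t_*)^2$. Hence

$$X_\delta(t)\le x_*-c_1\delta\qquad\text{for }|t-t_*|\le c_2\sqrt\delta.$$

With $T=t_*+r+1$, the hypothesis and the monotonicity of $g$ below $\beta$ give

$$\int_0^T\Delta_1\ge c_3\delta^{3/4}.$$

On the other hand, $\Delta_0(t)+\Delta_1(t)\ge20\min\{0,y(t-r)\}$. So (16) and the method of steps give $y,z\ge-C_2\delta$ on $[0,T+2r]$. Variation of constants now yields

$$z\ge c_3\delta^{3/4}-C_3\delta\quad\text{on }[T,T+2r].$$

For small $\delta$, both $z$ and $y$ are therefore positive on $[T+r,T+2r]$. From then on, by steps, $\Delta_0+\Delta_1\ge0$, $y$ stays positive, and $z$ grows at least like $e^{\mu t}$. The type is $+$. ∎

Both classes in Lemma 7 are uniformly dense in $\mathcal G_\varepsilon$. For (i), precompose $g$ with a continuous nondecreasing map close to the identity, which is the identity outside $(\beta-\varepsilon,\beta)$ and sends a left neighbourhood of $\beta$ to $\beta$. For (ii), take $(1-t)g+tg_1$, where $t>0$ is small and $g_1$ is a fixed member of class (ii).

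Start with $g$ in class (i), and choose $\delta_1\in(0,\delta_0)$ of type $-$. Move $g$ into class (ii) by a change small enough to preserve that type, and choose $\delta_2\in(0,\delta_1)$ of type $+$. Continue alternately, each time preserving the finitely many types already obtained. We reach one $g\in\mathcal G_\varepsilon$ and numbers $\delta_1>\dots>\delta_{N+1}>0$ of alternating types.

By the intermediate value theorem, there are $v_1<\dots<v_{N+1}$ in $I$ with $w_g(v_j)=v_*-\delta_j$. By (15), the solutions $\phi_{v_j,g}$ have alternating types.

### Step 5: smoothing and conclusion

This $g$ is unimodal with mode $\theta$, and $g(u)>u$ on $(0,\kappa)$. It equals $\kappa$ for $|u-\kappa|\le3/4$, and equals $\kappa-1$ for large $u$. It is therefore a uniform limit of functions $\tilde g\in\mathcal G$ that are $C^\infty$ on $[0,\infty)$ and satisfy:

* $\tilde g'>0$ on $[0,\theta)$ and $\tilde g'<0$ on $(\theta,\infty)$;
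* $\tilde g(u)>u$ on $(0,\kappa)$, $\tilde g(\kappa)=\kappa$, and $\tilde g>\kappa-1$ on $[\kappa,\infty)$;
* $|\tilde g'(u)|\le1/100$ for $|u-\kappa|\le3/4$.

Choose $\tilde g$ close enough to $g$ to preserve the $N+1$ types. It satisfies (A) and (G), and $\tilde g(\kappa+\cdot)-\kappa$ satisfies the hypotheses of Lemma 6.

By connectedness, each interval $(v_j,v_{j+1})$ contains a $v$ for which $\phi=\phi_{v,\tilde g}$ has neither type. Then $\phi$ is bounded and $Z\ge0$. So $\phi'\ge-\nu\phi$, and $\phi$ is positive. Thus $\phi$ is a semi-wavefront.

By Lemma 5, $|\phi-\kappa|\le1$ for large $t$. Lemma 6, applied to limits of translates, gives $\phi(+\infty)=\kappa$. We have obtained $N$ wavefronts, and by Step 3 no two are translates.

It remains to check (H). The equilibrium $0$ is hyperbolic by the choice of $p$. The equilibrium $\kappa$ is exponentially stable because $|\tilde g'(\kappa)|<1$.

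Let $x\not\equiv0$ be a nonnegative solution of $x'=-x+\tilde g(x(t-h))$. Under (G), the interval $J=[\liminf x,\limsup x]$ is a compact subset of $(0,\infty)$; this is the permanence lemma in [1, Section 2]. Variation of constants gives $J\subset\tilde g(J)$. Hence $\max J\le\kappa+1$. Also $\min J\ge\kappa-1$, since otherwise $\tilde g>\min J$ on $J$.

Lemma 6 with $P=\delta_0$, applied to limits of translates of $x-\kappa$, now gives $x(t)\to\kappa$. This proves (H) and completes the proof of Theorem 3. ∎
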